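\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Large perturbations of Killing fields]{On large perturbations of Killing fields for the Navier-Stokes equations on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

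\begin{abstract}
The equilibria of a viscous incompressible fluid on a closed Riemannian manifold $\Sigma$ are the Killing fields, and small perturbations of an equilibrium are known to yield global, exponentially convergent solutions. We remove the smallness condition for fast equilibria in dimension three. If $K$ is a Killing field whose curl has no zeros and $f\in H^{1/2}$ is any divergence-free field, then for all large $|\Omega|$ the solution with initial value $\Omega K+f$ is global and converges exponentially to a Killing field. No further assumption on the metric is needed. For arbitrary Killing fields in every dimension $d\ge3$, we also bound the radius of attraction from below by an explicit power of the size of the field.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma$ be a smooth, compact, connected, oriented Riemannian manifold of dimension $d\ge 3$ without boundary, for instance a closed hypersurface in $\R^{d+1}$. A viscous incompressible fluid of unit density on $\Sigma$ is governed by the \emph{surface Navier-Stokes equations}
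\begin{equation}\label{NS}
\begin{aligned}
\partial_tu+\nabla_uu-2\mu_s\dv\cD_\Sigma(u)+\nabla_\Sigma\pi&=0&&\text{on }\Sigma,\\
\dv u&=0&&\text{on }\Sigma,\\
u(0)&=u_0&&\text{on }\Sigma.
\end{aligned}
\end{equation}
Here $\nabla$ is the Levi-Civita connection, $\nabla_\Sigma\pi$ is the gradient of the pressure, $\mu_s>0$ is the viscosity, and $\cD_\Sigma(u)=\frac12(\nabla u+[\nabla u]^{\sf T})$.

Pr\"uss, Simonett and Wilke \cite{PSW} identified the equilibria of \eqref{NS} with the space $\cE$ of Killing fields. Their main theorem states that each $u_*\in\cE$ is stable, and that there is $\delta=\delta(u_*)>0$ such that every solution starting within distance $\delta$ of $u_*$ is global and converges exponentially to an element of $\cE$. It gives no information on the size of $\delta$.

The main result of the present paper, Theorem~\ref{thm:large}, concerns the case $d=3$. Let $K\in\cE$ satisfy
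\begin{equation}\label{H}
\curl K(x)\neq0\quad\text{for all }x\in\Sigma .
\end{equation}
We prove that \emph{for every divergence-free $f\in H^{1/2}$, of any size, the solution with $u_0=\Omega K+f$ is global and converges exponentially to a Killing field once $|\Omega|$ is large enough}. The threshold is uniform on compact sets of data. Hence, if distances are measured in $H^s$ with $s>1/2$, the radius of attraction satisfies
\[
\delta(\Omega K)\to\infty\quad\text{as }|\Omega|\to\infty .
\]
On a hypersurface in $\R^4$, condition \eqref{H} holds for every Killing field induced by a double rotation of $\R^4$. A theorem without any such condition would contain global regularity for the unforced Navier-Stokes equations on the flat torus. For all Killing fields and all $d\ge3$, Theorem~\ref{thm:radius} gives $\delta(u_*)\ge c(1+\|u_*\|_{L_2})^{-(d-2)/6}$ in the critical space $H^{d/2-1}$.

\medskip
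The paper is organized as follows. In Section 2 we pass to the frame moving with the equilibrium. This produces a Coriolis term $\Omega\cC$, where $\cC$ is a skew-adjoint pseudodifferential operator of order zero. In general $\cC$ does not commute with the Stokes operator, and the energy estimates allow it to carry energy to frequencies of size $\Omega^{1/3}$.

In Section 3 we show that waves of frequency $N$ disperse on time intervals of length $N/\Omega$. Summing over these intervals, we find that below the frequency $\Omega^{1/3}$ the velocity obeys the space-time estimates of a \emph{two-dimensional} fluid.

In Section 4 we prove that the nonlinearity is negligible at the frequency $\Omega^{1/3}$. The part of the data in the point spectral subspace of $\cC$ recurs almost periodically, and this prevents its energy from accumulating at that frequency. The part in the continuous subspace may reach it, but becomes small in a suitable space-time norm. The theorems and examples are in Section 5. The Appendix collects the facts on pseudodifferential operators that we use.

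\medskip
Let us relate these results to earlier work. For $d=2$, Simonett and Wilke \cite{SW} proved global existence and exponential convergence for all data in $L_2$. They also established local well-posedness in critical spaces in all dimensions, and observed that global solutions converge. Shao, Simonett and Wilke \cite{SSW} treated manifolds with boundary; for $d\ge3$ their stability theorem again requires small perturbations. Conservation of the Killing component of a solution is due to Samavaki and Tuomela \cite{ST}.

Global regularity for large data under fast rotation was proved by Babin, Mahalov and Nicolaenko \cite{BMN} on flat tori with a constant Coriolis vector; see also \cite[Theorem 6.2]{CDGG} for data in $H^{1/2}$, and \cite{KY}. These proofs diagonalize the Coriolis operator by Fourier series and obtain two-dimensional estimates by counting resonances. Cheng and Sakellaris \cite{CS} extended such estimates to near resonances of width about $1/N$, which corresponds to the time scale used here. On a general manifold there is no explicit diagonalization, and operators of order zero can have continuous spectrum \cite{CdVSR}. For variable Coriolis vectors in flat geometry, weak limits of Leray solutions are studied in \cite{GSR}, and small or local strong solutions in \cite{MP}. We know of no earlier large-data theorem of the present kind on a curved three-manifold.

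Several ideas are borrowed. Summing Strichartz estimates over frequency-dependent time intervals is the method of \cite{BGT,KT}. The decay rate of inertial waves in $\R^3$, obtained from the rank of the Hessian of their phase, is from \cite{KLT}. Lemma~\ref{lem:rage} is a variant of the enhanced dissipation principle of \cite{CKRZ}.

\section{Energy estimates in the rotating frame}

By rescaling $u$ and $t$ we may assume $\mu_s=1$. Let $P$ be the Helmholtz projection, $\Delta\ge0$ the Hodge Laplacian, which commutes with $P$, and $\Lambda=(1+\Delta)^{1/2}$. We write $(\cdot|\cdot)_\Sigma$ for the inner product of $L_2$, $\|u\|_s=\|\Lambda^su\|_{L_2}$ for the norm of $H^s$, and $H^j_r$ for the Sobolev spaces based on $L_r$. The subscript $\sigma$ indicates divergence-free fields.

Let $P_\cE$ be the orthogonal projection onto $\cE$, and let $X$ be the orthogonal complement of $\cE$ in $L_{2,\sigma}$. The surface Stokes operator
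\[
Au=-2P\dv\cD_\Sigma(u)=\Delta u-2P\,{\rm Ric}\,u
\]
is self-adjoint and nonnegative in $L_{2,\sigma}$, has compact resolvent, and has kernel $\cE$. Thus $(Au|u)_\Sigma\ge c\|u\|_1^2$ on $X$. Let $\lambda_1>0$ be the least eigenvalue of $A$ in $X$.

We will use the product estimates
\begin{equation}\label{product}
\|u\otimes v\|_{d/2-1}\ls\|u\|_{(d-1)/2}\|v\|_{(d-1)/2},\qquad
\|v\otimes v\|_j\ls\|v\|_{(d-1)/2}\|v\|_{j+1/2}
\end{equation}
for integers $j\ge0$. The first one yields the local theory of Fujita and Kato \cite{FK}; see \cite{SW} for critical spaces on $\Sigma$. Namely, for $u_0\in H^{d/2-1}_\sigma$, problem \eqref{NS} has a unique maximal solution
\[
u\in C([0,t_+);H^{d/2-1})\cap L_{2,loc}([0,t_+);H^{d/2}).
\]
It is smooth for $t>0$, and up to $t=0$ if $u_0$ is smooth. If $t_+<\infty$, then $u\notin L_4((0,t_+);H^{(d-1)/2})$.

\subsection{The rotating frame}
For $K\in\cE$ and divergence-free $a,b,v$ put
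\[
\cC_Kv=2P\nabla_vK,\qquad Q(a,b)=\tfrac12P(\nabla_ab+\nabla_ba)=\tfrac12P\dv(a\otimes b+b\otimes a).
\]
Since $\nabla K$ is skew-symmetric, $\cC_K$ is skew-adjoint in $L_{2,\sigma}$ and $Q$ takes values in $X$. Also $(Q(v,v)|v)_\Sigma=0$. For $K'\in\cE$ the field $\nabla_KK'+\nabla_{K'}K=-\nabla_\Sigma(K|K')$ is a gradient, so $\cC_KK'=-[K,K']\in\cE$. Hence $\cC_K$ leaves $X$ invariant.

\begin{proposition}\label{pro:frame}
Let $u$ solve \eqref{NS}, let $u_*=P_\cE u_0$, and let $\varphi_t$ be the flow of $u_*$. Then $v(t)=\varphi_t^*(u(t)-u_*)$ takes values in $X$ and satisfies
\begin{equation}\label{frame}
\partial_tv+\cC_{u_*}v+Av+Q(v,v)=0,\qquad \|v(t)\|_0\le e^{-\lambda_1t}\|v(0)\|_0 .
\end{equation}
If $v\in L_4((0,t_+);H^{(d-1)/2})$, then $t_+=\infty$ and
\begin{equation}\label{conv}
\|u(t)-P_\cE u_0\|_j\le C(j,u_0)\,e^{-\lambda_1t}\quad\text{for all }t\ge1,\ j\in\mathbb N .
\end{equation}
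\end{proposition}
\begin{proof}
For divergence-free $w$ we have $2Q(u_*,w)=[u_*,w]+\cC_{u_*}w$. The pull-back by $\varphi_t$ removes the Lie bracket. It commutes with the other terms, because $\varphi_t$ is an isometry preserving $u_*$. This gives the equation. Applying $P_\cE$ shows that $P_\cE v=0$ for all times, and testing with $v$ gives the decay in $L_2$. By \eqref{product}, interpolation and Young's inequality,
\[
\frac d{dt}\|v\|_j^2+\|v\|_{j+1}^2\le C_j\big(1+\|u_*\|_0+\|v\|_{(d-1)/2}^4\big)\|v\|_j^2 .
\]
Under the last assumption, Gronwall's lemma and induction on $j$ give $\|v(t+1)\|_j\le C\|v(t)\|_0$ with $C$ independent of $t$.
\end{proof}

\subsection{Scaled energies}
From now until the end of Section 4, let $d=3$ and fix $K\in\cE$ with \eqref{H}. Put $B=\curl K$ and $\cC=\cC_K=P(B\times P\,\cdot\,)$. We take $u_*=\Omega K+K'$, where $\Omega\ge1$ and $K'$ lies in a fixed bounded subset of $\cE$. With
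\[
D=\partial_t+\Omega\cC,\qquad \cA=A+\cC_{K'},
\]
equation \eqref{frame} reads
\begin{equation}\label{eq}
Dv+\cA v+Q(v,v)=0 .
\end{equation}
A \emph{path} is a smooth time-dependent vector field with values in $X$, defined on a compact interval $[t_0,t_1]$. Norms in time refer to this interval unless stated otherwise, and $L_pY$ stands for $L_p((t_0,t_1);Y)$. The constants in $\ls$ never depend on $\Omega$, $K'$ or the interval. Set
\[
h=\Omega^{-1/3},\qquad J=(1+h^2\Lambda^2)^{1/2},\qquad \|u\|_{H^j_{r,h}}=\sum_{i\le j}h^i\|\nabla^iu\|_{L_r},
\]
and, for a path $u$ and real $k$,
\begin{gather*}
E_k(u)=\|J^ku\|_{L_\infty L_2}+\|J^ku\|_{L_2H^1},\qquad G_k(u)=\|J^kDu\|_{L_2H^{-1}},\\
\|u\|_{\EE_k}=E_k(u)+G_{k-1}(u).
\end{gather*}
Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and let
\[
M_0=0,\qquad M_1=\chi(h\Lambda)h^2\Delta,\qquad M_2=h^4\Delta^2,\qquad M_3=h^6\Delta^3 .
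\]

\begin{lemma}\label{lem:energy}
Let $u$ be a path, $F=Du+\cA u$, and $k\in\{0,1,2,3\}$. Then
\begin{itemize}
\item[(a)] $E_k(u)^2\ls\|J^ku(t_0)\|_0^2+\int\big(|(F|u)_\Sigma|+|(F|M_ku)_\Sigma|\big)\,dt$;
\item[(b)] $E_k(u)+G_k(u)\ls\|J^ku(t_0)\|_0+\|J^kF\|_{L_2H^{-1}}$;
\item[(c)] $\big|\frac d{dt}\|u\|_1\big|\le C\Omega\|u\|_0+\|Du\|_1$ and $h^2\|Du\|_{L_2H^1}\le G_2(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
The case $k=0$ of (a) follows from
\begin{equation}\label{L2}
\frac d{dt}\|u\|_0^2+c\|u\|_1^2\le2(F|u)_\Sigma .
\end{equation}
For $k=1,2,3$ let $r=3,4,6$, respectively. As a function of $\Lambda$, $h^{-r}M_k$ is a symbol of order $r$, uniformly in $h$. By \eqref{A1} and $0\le(r-3)/2<k$,
\[
\Omega\,|([M_k,\cC]u|u)_\Sigma|\le C\|(h\Lambda)^{(r-3)/2}u\|_1^2\le\eps h^{2k}\|u\|_{k+1}^2+C_\eps\|u\|_1^2 .
\]
Since $\cA-\Delta$ has order zero, it follows that
\[
\frac d{dt}(M_ku|u)_\Sigma+ch^{2k}\|u\|_{k+1}^2\le C\|u\|_1^2+2(F|M_ku)_\Sigma .
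\]
Adding a large multiple of \eqref{L2} proves (a). Part (b) follows from (a) and $Du=F-\cA u$. For (c), use $D\Lambda u=\Lambda Du+\Omega[\cC,\Lambda]u$, where $[\cC,\Lambda]$ is bounded in $L_2$.
\end{proof}

\section{Space-time estimates}

\subsection{Dispersion on short time intervals}
Let $U(\tau)=e^{-\tau\cC}$, a group of isometries of $L_{2,\sigma}$. The letter $N$ denotes dyadic numbers $1,2,4,\dots$. Choose $\phi\in C_c^\infty((1/2,2))$ with $\sum_N\phi(\lambda/N)=1$ for $\lambda\ge1$, and $\tilde\phi\in C_c^\infty((1/4,4))$ with $\tilde\phi\phi=\phi$. Put $P_N=\phi(\Lambda/N)$ and $\tilde P_N=\tilde\phi(\Lambda/N)$.

The principal symbol of $P$ is the projection onto $\xi^\perp$. The principal symbol of $\cC$ therefore acts on $\xi^\perp$ by
\[
v\mapsto\omega(x,\xi)\,\frac\xi{|\xi|}\times v,\qquad\text{where}\quad \omega(x,\xi)=\frac{(B(x)|\xi)}{|\xi|}.
\]
Let $\Gamma=\{(x,\xi):\xi\ne0,\ \omega^2=0\text{ or }\omega^2=|B(x)|^2\}$. We call a classical pseudodifferential operator of order zero \emph{nondegenerate} if its principal symbol vanishes in a conic neighborhood of $\Gamma$.

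\begin{proposition}\label{pro:strichartz}
For $f\in L_{2,\sigma}$ and nondegenerate $R$,
\[
\|\tilde P_NU(\cdot)f\|_{L_3((-N,N);L_6)}\ls N\|f\|_0,\qquad
\|R\tilde P_NU(\cdot)f\|_{L_{8/3}((-N,N);L_6)}\le C_RN\|f\|_0 .
\]
\end{proposition}
\begin{proof}
For $|\xi|=1$ write $B(x)=b_1\xi+b_2e$ with a unit vector $e\perp\xi$. In the basis $(\xi,e,\xi\times e)$,
\[
\partial_\xi^2\omega=-\begin{pmatrix}0&b_2&0\\ b_2&b_1&0\\0&0&b_1\end{pmatrix}.
\]
By \eqref{H} this matrix has rank at least $2$. Off $\Gamma$ it has rank $3$.

Let $\|f\|_0=1$, and let $\Op_\hbar$ be a semiclassical quantization with $\hbar=1/N$. Choose finitely many real $\chi_\nu\in C_c^\infty({\sf T}^*\Sigma\setminus0)$ with $\sum\chi_\nu^2=1$ on $\{1/8\le|\xi|\le8\}$. We take each support so small that it lies over a chart, in a neighborhood to which Lemma~\ref{lem:disp} applies with $\kappa=2$ and the symbols $\pm q_\nu$. Here $q_\nu\in C_c^\infty({\sf T}^*\R^3)$ is real and equals $\omega$ on that neighborhood. We may also assume that the complexification of $\xi^\perp$ has a smooth orthonormal frame $\mathbf e_\pm$ there, with $\frac\xi{|\xi|}\times\mathbf e_\pm=\pm i\mathbf e_\pm$. Regard
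\[
u_{\nu,\pm}(\tau)=\Op_\hbar(\chi_\nu\mathbf e_\pm^*)\tilde P_NU(\tau)f
\]
as scalar functions on $\R^3$. Comparing principal symbols and using $PU(\tau)f=U(\tau)f$, we obtain, uniformly in $\tau$,
\begin{gather}
(\partial_\tau\pm iq_\nu^w)u_{\nu,\pm}=O_{L_2}(\hbar),\qquad u_{\nu,\pm}=\tilde\chi_\nu^wu_{\nu,\pm}+O_{L_6}(1),\label{scalar}\\
\tilde P_NU(\tau)f=\sum_{\nu,\pm}\Op_\hbar(\chi_\nu\mathbf e_\pm)u_{\nu,\pm}+O_{L_6}(1).\label{synthesis}
\end{gather}
Here $\tilde\chi_\nu$ is a cutoff equal to $1$ near the support of $\chi_\nu$. The bounds in $L_6$ hold because a compactly microlocalized operator has norm $O(\hbar^{-1})$ from $L_2$ to $L_6$, while the remainders carry a factor $\hbar$.

Split $(-N,N)$ into boundedly many intervals of length at most $s_0N$, with $s_0$ from Lemma~\ref{lem:disp}. On each of them the forcing in \eqref{scalar} is $O(1)$ in $L_1L_2$. Duhamel's formula and Lemma~\ref{lem:disp} give $\|u_{\nu,\pm}\|_{L_3L_6}\ls N$. The operators in \eqref{synthesis} are uniformly bounded in $L_6$, so the first estimate follows.

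For the second, refine the partition so that on the support of each $\chi_\nu$ either the principal symbol of $R$ vanishes, or Lemma~\ref{lem:disp} applies with $\kappa=3$. Now apply $R$ to \eqref{synthesis}. Terms of the first kind are $O_{L_6}(1)$, and terms of the second kind are $O(N)$ in $L_{8/3}L_6$.
\end{proof}

\subsection{Summation over time intervals}
For a path $u$ define
\begin{gather*}
\gamma_N(t)=\|P_Nu(t)\|_{L_6},\qquad u_N^\sharp(t)=\|\min(\Lambda/N,N/\Lambda)^5u(t)\|_0,\qquad m_N=1+hN,\\
e_N=\|u_N^\sharp\|_{L_\infty},\qquad d_N=N\|u_N^\sharp\|_{L_2},\qquad g_N=N^{-1}\|P_NDu\|_{L_2L_2}.
\end{gather*}
For $0\le k\le3$ the spectral theorem gives
\begin{equation}\label{edg}
\sup_Nm_N^ke_N+\|m_N^kd_N\|_{\ell_2}\ls E_k(u),\qquad \|m_N^kg_N\|_{\ell_2}\ls G_k(u).
\end{equation}
By \eqref{A2}, $\|DP_Nu\|_0\ls\|P_NDu\|_0+\Omega N^{-1}u_N^\sharp$. Let $I\subset[t_0,t_1]$ be an interval with $|I|\le N/\Omega=Nh^3$. Apply Duhamel's formula to $P_Nu=\tilde P_NP_Nu$, starting from a point of $I$ where $u_N^\sharp$ is minimal. Proposition~\ref{pro:strichartz} with $\tau=\Omega t$ yields
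\begin{equation}\label{local}
\|\gamma_N\|_{L_3(I)}\ls hN\alpha_N(I),\qquad \|RP_Nu\|_{L_{8/3}(I;L_6)}\le C_Rh^{9/8}N\alpha_N(I),
\end{equation}
where
\[
\alpha_N(I)=\frac1{|I|}\int_Iu_N^\sharp\,dt+|I|^{1/2}\|P_NDu\|_{L_2(I;L_2)} .
\]
Let $\cI(\ell)$ be the partition of $[t_0,t_1]$ into consecutive intervals of length $\ell$, the last one possibly shorter. For $\theta>0$ and $2\le p\le\infty$, H\"older's inequality gives
\begin{equation}\label{alpha}
\|\alpha_N\|_{\ell_p(\cI(\theta N^{-2}))}\ls e_N+\theta^{-1/p}e_N^{1-2/p}d_N^{2/p}+\theta^{1/2}g_N .
\end{equation}
The first term on the right accounts for the last interval. Combining \eqref{local} and \eqref{alpha} with H\"older's inequality on each interval, we find
\begin{equation}\label{dyadic}
N^{2/p-2/3}\|\gamma_N\|_{L_p}\ls hN\big(e_N+\theta^{-1/3}e_N^{1-2/p}d_N^{2/p}+\theta^{1/2}g_N\big)
\end{equation}
for $2\le p\le3$ and $0<\theta\le\min\{1,(hN)^3\}$.

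We will need the quantities
\begin{gather*}
S(u)=\|u\|_{L_3H^1_{6,h}},\qquad \zeta_N(u)=N^{1/12}\|P_Nu\|_{L_{8/3}L_6},\\
Z(u)=\|\zeta_N(u)\|_{\ell_{8/3}},\qquad \rho(u)=\sum_N(hN)^{11/12}\zeta_N(u).
\end{gather*}

\begin{proposition}\label{pro:embed}
Every path $u$ satisfies the following estimates.
\begin{itemize}
\item[(a)] $S(u)\ls E_3(u)^{3/5}\|u\|_{\EE_3}^{2/5}$.
\item[(b)] $\|u\|_{L_6H^j_{3,h}}\ls E_k(u)^{4/5}\|u\|_{\EE_k}^{1/5}$ for $k\in[1,3]$ and integers $0\le j<k-5/6$.
\item[(c)] $Z(u)\ls\|u\|_{\EE_2}$, and $\zeta_N(u)+\|P_Nu\|_{L_3L_6}\ls m_N^{-4/3}\|u\|_{\EE_3}$.
\item[(d)] $N^{1/12}\|RP_Nu\|_{L_{8/3}L_6}\le C_RN^{-1/24}\|u\|_{\EE_3}$ for nondegenerate $R$.
\end{itemize}
\end{proposition}
\begin{proof}
(a), (b). Let $u\ne0$ and $k\in[1,3]$. Put
\[
\eps=\big(E_k(u)/\|u\|_{\EE_k}\big)^{2/5}\le1,\qquad \Theta=E_k(u)^{3/5}\|u\|_{\EE_k}^{2/5}.
\]
Then $\eps^{-1}E_k(u)=\Theta$ and $\eps^{3/2}G_{k-1}(u)\le\Theta$. If $hN>\eps$, we use \eqref{dyadic} with $\theta=\eps^3m_N^{-2}$ and \eqref{edg} to get
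\begin{equation}\label{high}
\|\gamma_N\|_{L_3}\ls hN\,m_N^{2/3-k}\,\Theta .
\end{equation}
For the remaining frequencies we claim that
\begin{equation}\label{low}
\Big\|\sum_{hN\le\eps}\gamma_N\Big\|_{L_3}\ls\Theta .
\end{equation}
Here we use the nested partitions $\cI(Nh^3)$, that is, $\theta=(hN)^3$. By \eqref{alpha}, $\|\alpha_N\|_{\ell_\infty}\ls\Theta$ and
\[
c_N:=(hN)^{3/2}\|\alpha_N\|_{\ell_2}\ls(hN)^{3/2}e_N+d_N+(hN)^3g_N,\qquad\text{so}\quad\sum_{hN\le\eps}c_N^2\ls\Theta^2 .
\]
Let $N'\le N\le\eps/h$. Each $I\in\cI(Nh^3)$ is a union of at most $N/N'$ intervals of $\cI(N'h^3)$. Hence \eqref{local} gives $\|\gamma_{N'}\|_{L_3(I)}\ls(N'/N)^{2/3}hN\Theta$, and so
\[
\int\gamma_{N'}\gamma_N^2\,dt\le\sum_I\|\gamma_{N'}\|_{L_3(I)}\|\gamma_N\|_{L_3(I)}^2\ls(N'/N)^{2/3}\,\Theta\,c_N^2 .
\]
For $N_1\le N_2\le N_3\le\eps/h$, the Cauchy-Schwarz inequality now yields
\[
\int\gamma_{N_1}\gamma_{N_2}\gamma_{N_3}\,dt\ls\Theta\,(N_1/N_2)^{1/3}(N_1/N_3)^{1/3}c_{N_2}c_{N_3}.
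\]
The sum over $N_1$ is at most $C\Theta(N_2/N_3)^{1/3}c_{N_2}c_{N_3}$, and Schur's test proves \eqref{low}.

Part (a) follows from \eqref{high} and \eqref{low} with $k=3$ and \eqref{A3}, since $\sum_NhNm_N^{-4/3}\ls1$. For (b) we use in addition $\|f\|_{L_6L_3}^2\le\|f\|_{L_\infty L_2}\|f\|_{L_3L_6}$. We apply this to $\sum_{hN\le\eps}P_Nu$ and to each remaining $P_Nu$, and obtain
\[
\|u\|_{L_6H^j_{3,h}}\ls(E_k(u)\Theta)^{1/2}\Big(1+\sum_N(hN)^{1/2}m_N^{j+1/3-k}\Big).
\]
The sum is bounded if $j<k-5/6$.

(c), (d). Take $\theta=\min\{(hN)^3,m_N^{-2}\}$ and $p\in\{8/3,3\}$. The right side of \eqref{dyadic} is bounded by a constant times
\[
hN\|u\|_{\EE_1}+E_0(u)^{1-2/p}d_N^{2/p}\quad\text{if }hN\le1,\qquad m_N^{5/3-k}\|u\|_{\EE_k}\quad\text{if }hN>1 .
\]
This gives (c). By \eqref{local} and \eqref{alpha}, the left side of (d) is at most
\[
C_RN^{-1/24}(hN)^{9/8}\theta^{-3/8}m_N^{-3}\|u\|_{\EE_3},
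\]
and $(hN)^{9/8}\theta^{-3/8}\ls m_N^{15/8}$.
\end{proof}

\subsection{The nonlinearity}
The Leibniz rule and H\"older's inequality give
\begin{equation}\label{bilinear}
\begin{aligned}
\|J^jQ(a,b)\|_{L_2H^{-1}}&\ls S(a)\|b\|_{L_6H^j_{3,h}},\qquad j=0,1,\\
\|J^2Q(a,b)\|_{L_2H^{-1}}&\ls S(a)\|b\|_{L_6H^2_{3,h}}+S(b)\|a\|_{L_6H^2_{3,h}} .
\end{aligned}
\end{equation}
We also use that $\curl P=\curl$, that $\Delta=\curl^2$ on divergence-free fields, and the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_{H^{j+1}_r}^2\ls\|u\|_{H^j_{r_1}}\|u\|_{H^{j+2}_{r_2}},\qquad 2/r=1/r_1+1/r_2 .
\end{equation}

\begin{lemma}\label{lem:apriori}
If the path $v$ solves \eqref{eq}, then
\[
\|v\|_{\EE_3}\ls E_3(v)+E_3(v)^{7/2},\qquad E_3(v)^2\le C_0\big(\|J^3v(t_0)\|_0^2+\rho(v)\|v\|_{\EE_3}^2\big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq}, \eqref{bilinear} and Proposition~\ref{pro:embed}(a),(b), we have $\|v\|_{\EE_3}\ls E_3(v)+E_3(v)^{7/5}\|v\|_{\EE_3}^{3/5}$. Young's inequality gives the first estimate.

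For the second we use Lemma~\ref{lem:energy}(a). Since $\nabla_v$ is skew-adjoint,
\[
(Q(v,v)|M_3v)_\Sigma=h^6([\curl^3,\nabla_v]v\,|\curl^3v)_\Sigma .
\]
The commutator is bounded pointwise by a sum of terms $C|\nabla^iv||\nabla^jv|$ with $i,j\le3$ and $i+j\le4$. By H\"older's inequality, and by \eqref{GN} when $i=j=2$, its norm in $L_{12/7}$ is at most $C\|v\|_{H^1_6}\|v\|_{H^3_{12/5}}$. Thus
\begin{equation}\label{flux}
\int|(Q(v,v)|M_3v)_\Sigma|\,dt\ls\|v\|_{L_{8/3}H^1_6}\big(h^3\|v\|_{L_{16/5}H^3_{12/5}}\big)^2 .
\end{equation}
By \eqref{A3}, the first factor is at most $Ch^{-11/12}\rho(v)$. Interpolation between $L_\infty L_2$ and $L_2L_2$ gives $\|P_Nv\|_{L_{36/11}L_2}\ls N^{-11/18}m_N^{-3}E_3(v)$. Together with Proposition~\ref{pro:embed}(c), this shows
\begin{align*}
h^3\|v\|_{L_{16/5}H^3_{12/5}}&\ls\sum_N(hN)^3\|P_Nv\|_{L_{36/11}L_2}^{3/4}\|P_Nv\|_{L_3L_6}^{1/4}\\
&\ls h^{11/24}\|v\|_{\EE_3}\sum_N(hN)^{61/24}m_N^{-62/24}\ls h^{11/24}\|v\|_{\EE_3}.
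\end{align*}
Inserting both bounds in \eqref{flux} completes the proof.
\end{proof}

\begin{lemma}\label{lem:lipschitz}
Let $a,\delta$ be paths with $D\delta+\cA\delta+Q(a,\delta)=F$ and $S(a)\le L$. Then
\[
E_1(\delta)\le C(L)\big(\|J\delta(t_0)\|_0+\|JF\|_{L_2H^{-1}}\big).
\]
\end{lemma}
\begin{proof}
The operator $M_1-h^2\Delta$ is a uniformly bounded function of $\Lambda$. Hence
\begin{align*}
|(Q(a,\delta)|M_1\delta)_\Sigma|\ls{}&\|Q(a,\delta)\|_{-1}\|\delta\|_1+h^2|(\nabla_\delta a|\Delta\delta)_\Sigma|\\
&+h^2|([\curl,\nabla_a]\delta\,|\curl\delta)_\Sigma| .
\end{align*}
By \eqref{GN}, $\|\delta\|_{H^1_{12/5}}^2\ls\|\delta\|_{L_3}\|\delta\|_2$. So each of the last two terms is at most $Ch^2\|a\|_{H^1_6}\|\delta\|_{L_3}\|\delta\|_2$. Proposition~\ref{pro:embed}(b) gives $\|\delta\|_{L_6L_3}\ls\|\delta\|_{\EE_1}$. We estimate $E_1(\delta)$ by Lemma~\ref{lem:energy}(a), and $G_0(\delta)$ by the equation. In view of \eqref{bilinear}, the result is
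\[
\|\delta\|_{\EE_1}\ls\|J\delta(t_0)\|_0+\|JF\|_{L_2H^{-1}}+S(a)\|\delta\|_{\EE_1}.
\]
This holds on every subinterval, and the last term can be absorbed when $S(a)$ is small. As $S(a)^3$ is an integral in time, $[t_0,t_1]$ splits into at most $C(1+L^3)$ such subintervals. The claim follows by iteration.
\end{proof}

\section{The limit of fast rotation}

In this section $\Omega=\Omega_n\to\infty$. The fields $K'$, the data, the paths and their time intervals may all depend on $n$, and we mostly suppress this index. The word \emph{bounded} and all limits refer to $n\to\infty$. Constants may depend on the bounds of the given sequences.

\begin{lemma}\label{lem:continuation}
\mbox{}
\begin{itemize}
\item[(a)] Let $u$ be bounded in $\EE_3$. If $Z(u)\to0$ or $h\|u\|_{L_\infty H^1}\to0$, then $\rho(u)\to0$.
\item[(b)] Let $v$ be the maximal solutions of \eqref{eq} with smooth data in $X$ such that $\|J^3v(0)\|_0$ is bounded. Suppose that $\rho(v)\to0$ along every subsequence and on all intervals $[0,T_n]$ on which $v$ is bounded in $\EE_3$. Then, for large $n$, $v$ is global and bounded in $\EE_3$ on $[0,T]$, uniformly in $T$.
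\end{itemize}
\end{lemma}
\begin{proof}
(a) By Proposition~\ref{pro:embed}(c), the terms of $\rho(u)$ with $hN\notin[\eps,1/\eps]$ contribute $O(\eps^{5/12})$. The number of remaining terms is bounded in terms of $\eps$, and they tend to zero if $Z(u)\to0$. In the other case $e_N\le N^{-1}\|u\|_{L_\infty H^1}\to0$ for these $N$. Then \eqref{dyadic} gives $\limsup\zeta_N(u)\ls\eps^{-1}\theta^{1/2}$ for every fixed $\theta\le\eps^3$, so again $\zeta_N(u)\to0$.

(b) Let $L^2=1+(C_0+1)\sup_n\|J^3v(0)\|_0^2$. If $E_3(v)=L$ on intervals $[0,T_n]$ for infinitely many $n$, then $v$ is bounded in $\EE_3$ there by Lemma~\ref{lem:apriori}. So $\rho(v)\to0$, which contradicts the second estimate of that lemma. By continuity in $T$, for large $n$ we have $E_3(v)<L$ on every $[0,T]\subset[0,t_+)$. Hence $t_+=\infty$, and Lemma~\ref{lem:apriori} gives the bound in $\EE_3$.
\end{proof}

Let $X=X_p\oplus X_c$ be the decomposition into the point and continuous spectral subspaces of $\cC$. Spectral projections of $i\cC$ act on the complexification of $X$.

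\subsection{The point spectrum}

\begin{proposition}\label{pro:point}
Let $a_n\in X$ be smooth, with $\|J^3a_n\|_0$ bounded and $a_n\to a\in X_p$ in $L_2$. For large $n$, the solution $w$ of \eqref{eq} with $w(0)=a_n$ is global and bounded in $\EE_3$ on $[0,T]$, uniformly in $T$. Moreover, $h\sup_{t\ge0}\|w(t)\|_1\to0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:continuation} it suffices to prove the following: if $w$ is bounded in $\EE_3$ on $[0,T_n]$, then $h\|w\|_{L_\infty H^1}\to0$ on these intervals.

The function $\tau\mapsto U(\tau)a$ is almost periodic, so its range is relatively compact in $L_2$. The operators $h\Lambda J^{-2}$ are uniformly bounded and tend to zero strongly. Therefore
\[
\eps_n:=\sup_\tau\|h\Lambda J^{-2}U(\tau)a\|_0\to0 .
\]
For $t\le\min\{T_n,2h^2\}$,
\[
|(w(t)|U(\Omega t)a)_\Sigma-(a_n|a)_\Sigma|=\Big|\int_0^t(Dw(s)|U(\Omega s)a)_\Sigma\,ds\Big|\le\sqrt2\,G_2(w)\,\eps_n .
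\]
Since $\|w(t)\|_0\le\|a_n\|_0$, we conclude that $\|w(t)-U(\Omega t)a\|_0\to0$, uniformly for these $t$. Consequently
\[
h^2\|w(t)\|_1^2\le\|h\Lambda J^{-2}w(t)\|_0\,\|J^3w(t)\|_0\to0
\]
for the same $t$. We may thus assume $T_n>2h^2$.

Almost periods are relatively dense and $\Omega h^2\to\infty$. So there are $\sigma=\sigma_n\in[h^2,2h^2]$ with $U(\Omega\sigma)a\to a$. By the preceding paragraph, $\|J(w(\sigma)-w(0))\|_0\to0$. The difference $\delta=w(\cdot+\sigma)-w$ solves
\[
D\delta+\cA\delta+Q(w(\cdot+\sigma)+w,\delta)=0\quad\text{on }[0,T_n-\sigma].
\]
Lemma~\ref{lem:lipschitz} and Proposition~\ref{pro:embed}(a) give $E_1(\delta)\to0$. Hence, uniformly for $t\in[0,T_n-\sigma]$,
\begin{equation}\label{window}
c\int_t^{t+\sigma}\|w\|_1^2\,ds\le\|w(t)\|_0^2-\|w(t+\sigma)\|_0^2\to0 .
\end{equation}
Finally, let $I\subset[0,T_n]$ have length $\theta h^2$ with $0<\theta\le1$. By Lemma~\ref{lem:energy}(c),
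\[
h\sup_I\|w\|_1\le\theta^{-1/2}\|w\|_{L_2(I;H^1)}+C\theta+\theta^{1/2}G_2(w).
\]
Let $n\to\infty$, using \eqref{window}, and then let $\theta\to0$.
\end{proof}

\subsection{The continuous spectrum}
We call a bounded sequence $b_n\in X$ \emph{diffuse} if
\[
\mathfrak m(\eta):=\limsup_{n\to\infty}\,\sup_{\lambda\in\R}\|\mathbf 1_{[\lambda-\eta,\lambda+\eta]}(i\cC)b_n\|_0\to0\quad\text{as }\eta\to0 .
\]
If $b\in X_c$ and $\tau_n\in\R$, then every sequence $b_n=U(\tau_n)b+o(1)$ is diffuse.

In this subsection $b_n$ is smooth and diffuse, $\|J^3b_n\|_0$ is bounded, and $z$ solves
\begin{equation}\label{z}
Dz+\cA z=0,\qquad z(0)=b_n .
\end{equation}
Norms in time are taken over $\R_+$. By Lemma~\ref{lem:energy}(b), $z$ is bounded in $\EE_3$.

\begin{lemma}\label{lem:rage}
$\|J^2z\|_{L_2L_2}\to0$.
\end{lemma}
\begin{proof}
As $\|J^2z\|_0\le\|z\|_0+h\|Jz\|_1$, it is enough to show $\|z\|_{L_2L_2}\to0$. Since $z$ is bounded in $L_2H^1$, this reduces to $(z|g)_\Sigma\to0$ in $L_2(\R_+)$ for each eigenfield $g\in X$ of $A$.

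We have $(z(t)|g)_\Sigma=(b_n|\psi(t))_\Sigma$, where $\partial_t\psi-\Omega\cC\psi+\cA^*\psi=0$ and $\psi(0)=g$. Lemma~\ref{lem:energy}(b), applied with $-K$ and $-K'$, shows that $\|\psi\|_{L_2L_2}+h\|\psi\|_{L_2H^2}$ is bounded. The Fourier transform $\hat\psi(\lambda)=\int_0^\infty e^{-i\lambda t}\psi(t)\,dt$ satisfies
\[
i(\lambda+\Omega\, i\cC)\hat\psi(\lambda)=g-\cA^*\hat\psi(\lambda).
\]
Let $\Pi_\lambda=\mathbf 1_{[-\eta,\eta]}(i\cC+\lambda/\Omega)$. The spectral theorem and Plancherel's theorem give
\[
\int_\R\|(1-\Pi_\lambda)\hat\psi(\lambda)\|_0^2\,d\lambda\ls(\eta\Omega)^{-1}\|g\|_0^2+(\eta\Omega)^{-2}\|\psi\|_{L_2H^2}^2\to0 .
\]
On the other hand, $|(b_n|\Pi_\lambda\hat\psi(\lambda))_\Sigma|\le\|\Pi_\lambda b_n\|_0\|\hat\psi(\lambda)\|_0$. By Plancherel's theorem again, $\limsup\|(z|g)_\Sigma\|_{L_2(\R_+)}\le C_g\,\mathfrak m(\eta)$. Now let $\eta\to0$.
\end{proof}

\begin{proposition}\label{pro:continuous}
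$Z(z)\to0$.
\end{proposition}
\begin{proof}
The operator $W=-\cC^2$ has spectrum in $[0,\max|B|^2]$, and its principal symbol acts on $\xi^\perp$ as the scalar $\omega^2$. Fix $0<\eta<\frac1{10}\min|B|^2$. In this proof the constants in $\ls$ do not depend on $\eta$.

\emph{Step 1: a decomposition.} Choose smooth $\beta,\psi:\R\to[0,1]$ such that $\beta$ is supported in $(-1,1)$ with $\sum_{j\in\mathbb Z}\beta(\cdot-j)=1$, and $\psi$ is supported in $(-3,3)$ with $\psi=1$ on $[-2,2]$. Put
\[
\beta_j(x)=\beta(|B(x)|^2/\eta-j),\qquad\psi_j(s)=\psi(s/\eta-j).
\]
Only finitely many $\beta_j$ are nonzero, and these have $j\ge10$. Below, $j$ runs over these indices and $0$. The symbol
\[
r=1-\psi_0(\omega^2)-\sum_{j\ne0}\beta_j\psi_j(\omega^2)
\]
vanishes where $\omega^2<\eta$ and where $\omega^2>|B|^2-\eta$. So $R=\Op(r)$ is nondegenerate.

Approximate each $\psi_j$ by a real polynomial $\varpi_j$ in $C^l([0,\max|B|^2])$, with $l$ large. If the approximation is close enough, then $|\varpi_j-\psi_j|\le\eta$ and $\sum_j\varpi_j^2\le7$ on this interval. Moreover, on divergence-free fields,
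\[
1=\varpi_0(W)+\sum_{j\ne0}\beta_j\varpi_j(W)+R+R'+R''.
\]
Here $R'$ quantizes the approximation error and has norm at most $1/2$ in $L_6$, while $R''$ has order $-1$.

Apply this identity to $P_Nz$ and absorb the term with $R'$. Put $z_j=\varpi_j(W)z$. By \eqref{A2} and $H^1\subset L_6$, both $R''P_Nz$ and $[P_N,\varpi_j(W)]z$ are bounded in $L_6$ by $C_\eta z_N^\sharp$. For any fields $f_j$ we have $|\sum\beta_jf_j|\le(\sum|f_j|^6)^{1/6}$ pointwise. As $\ell_{8/3}\subset\ell_6$, we obtain
\[
\|P_Nz\|_{L_6}\ls\Big(\sum_j\|P_Nz_j\|_{L_6}^{8/3}\Big)^{3/8}+\|RP_Nz\|_{L_6}+C_\eta z_N^\sharp .
\]
Note that $\|z_N^\sharp\|_{L_{8/3}}\ls N^{-3/4}$. With Proposition~\ref{pro:embed}(d) it follows that, for every $N_0$,
\[
\sum_{N\ge N_0}\zeta_N(z)^{8/3}\ls\sum_jZ(z_j)^{8/3}+C_\eta N_0^{-1/9}.
\]
For fixed $N$, Lemma~\ref{lem:rage} and the bound in $L_\infty L_2$ give $\zeta_N(z)\to0$. Letting $n\to\infty$ and then $N_0\to\infty$, we arrive at
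\begin{equation}\label{Zsum}
\limsup Z(z)^{8/3}\ls\limsup\sum_jZ(z_j)^{8/3}.
\end{equation}

\emph{Step 2: the spectral pieces.} We have $Dz_j+\cA z_j=[\cA,\varpi_j(W)]z$. The commutator has order one, because $\cA$ has scalar principal symbol. Hence
\[
\|J^2[\cA,\varpi_j(W)]z\|_{L_2H^{-1}}\le C_\eta\|J^2z\|_{L_2L_2}\to0 .
\]
Proposition~\ref{pro:embed}(c) and Lemma~\ref{lem:energy}(b) now give
\[
Z(z_j)\ls x_j+o(1),\qquad x_j:=\|J^2\varpi_j(W)b_n\|_0 .
\]
The commutator $[\Lambda^3,\varpi_j(W)]$ has order two and $h^3\|b_n\|_2\to0$. Therefore
\[
\sum_jx_j^2\le\sum_j\|J^3\varpi_j(W)b_n\|_0^2\ls\|b_n\|_0^2+h^6\|b_n\|_3^2+o(1)\ls1+o(1).
\]
By interpolation, $x_j\le\|\varpi_j(W)b_n\|_0^{1/3}\|J^3\varpi_j(W)b_n\|_0^{2/3}$. The function $\lambda\mapsto\psi_j(\lambda^2)$ is supported in two intervals of length at most $3\sqrt\eta$. So $\limsup\|\varpi_j(W)b_n\|_0\ls\mathfrak m(3\sqrt\eta)+\eta$. Since $\sum x_j^{8/3}\le(\max x_j)^{2/3}\sum x_j^2$, estimate \eqref{Zsum} yields
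\[
\limsup Z(z)^{8/3}\ls\big(\mathfrak m(3\sqrt\eta)+\eta\big)^{2/9}.
\]
Let $\eta\to0$.
\end{proof}

\subsection{Superposition}
Proposition~\ref{pro:continuous} does not say that $z$ is small in $L_3L_6$. The next lemma is a sufficient substitute.

\begin{lemma}\label{lem:singular}
Let $z,y$ be paths on $[0,T_n]$ such that $\|z\|_{\EE_3}$ and $E_2(y)+G_2(y)$ are bounded, and $Z(z)\to0$. Then $\int\|z\|_{L_6}\|y\|_1^{4/3}\,dt\to0$.
\end{lemma}
\begin{proof}
Put $Y(t)=\|y(t)\|_1$ and $\gamma_N(t)=\|P_Nz(t)\|_{L_6}$, and let $L$ be large. The function $\gamma^*=\sup_NN^{1/12}\gamma_N$ satisfies $\|\gamma^*\|_{L_{8/3}}\le Z(z)$. Hence
\begin{equation}\label{good}
\sum_N\int_{\{Y\le LN\}}\gamma_NY^{4/3}\,dt\ls L^{1/12}\int\gamma^*Y^{5/4}\,dt\le L^{1/12}Z(z)\|Y\|_{L_2}^{5/4}\to0 .
\end{equation}

Since $hY$ is bounded, the set $\{Y>LN\}$ is empty unless $hN\ls1/L$. In particular we may assume $hN\le1$. Let $\Phi$ be the uncentered Hardy-Littlewood maximal function of $Y+h^2\|Dy\|_1$, extended by zero. By Lemma~\ref{lem:energy}(c), $\Phi$ is bounded in $L_2(\R)$. For $I\in\cI(Nh^3)$ we have $|I|\le h^2$, so the same lemma gives
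\[
\sup_IY\le\frac1{|I|}\int_IY\,dt+\int_I|Y'|\,dt\le\inf_I\Phi+C_1N .
\]
Take $L\ge2C_1$, and suppose that $I$ meets $\{Y>LN\}$. Then $LN<\sup_IY\le2\inf_I\Phi$. By \eqref{local} and \eqref{alpha},
\[
\int_I\gamma_NY^{4/3}\,dt\ls hN|I|^{2/3}\big(\inf_I\Phi\big)^{4/3}.
\]
If $|I|=Nh^3$, the right side is at most $N^{2/3}\int_I\Phi^{4/3}\mathbf 1_{\{2\Phi>LN\}}\,dt$. For the last interval of the partition it is at most $hN\|\Phi\|_{L_2}^{4/3}$. Summing over $I$ and $N$, we get
\[
\sum_N\int_{\{Y>LN\}}\gamma_NY^{4/3}\,dt\ls L^{-2/3}\|\Phi\|_{L_2}^2+L^{-1}\|\Phi\|_{L_2}^{4/3}.
\]
Combine this with \eqref{good} and let $L\to\infty$.
\end{proof}

\begin{proposition}\label{pro:global}
Let $a_n,b_n\in X$ be smooth with $\|J^3a_n\|_0+\|J^3b_n\|_0$ bounded. Suppose that $a_n\to a\in X_p$ in $L_2$ and that $b_n$ is diffuse. For large $n$, the solution $v$ of \eqref{eq} with $v(0)=a_n+b_n$ is global and belongs to $L_4(\R_+;H^1)$.
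\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:continuation}(b), whose conclusion implies $v\in L_\infty(\R_+;H^1)\cap L_2(\R_+;H^1)$. So let $v$ be bounded in $\EE_3$ on $[0,T_n]$. Take $w$ from Proposition~\ref{pro:point} and $z$ from \eqref{z}, and put $V=v+w$. Let $y$ solve
\[
Dy+\cA y=-Q(V,z),\qquad y(0)=0 .
\]
By \eqref{bilinear}, Proposition~\ref{pro:embed} and Lemma~\ref{lem:energy}(b), $E_2(y)+G_2(y)$ is bounded. By Lemma~\ref{lem:energy}(a) and H\"older's inequality,
\[
E_0(y)^2\ls\int\|V\|_{L_3}\|z\|_{L_6}\|y\|_1\,dt\le\|V\|_{L_6L_3}\|z\|_{L_3L_6}^{1/4}\Big(\int\|z\|_{L_6}\|y\|_1^{4/3}\,dt\Big)^{3/4}.
\]
This tends to zero by Proposition~\ref{pro:continuous} and Lemma~\ref{lem:singular}. By interpolation, $E_k(y)\to0$ for $k<2$. Proposition~\ref{pro:embed}(b) with $k=15/8$ then gives $\|y\|_{L_6H^1_{3,h}}\to0$.

Since $Q(v,v)-Q(w,w)=Q(V,v-w)$, the remainder $\delta=v-w-z-y$ solves
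\[
D\delta+\cA\delta+Q(V,\delta)=-Q(V,y),\qquad\delta(0)=0 .
\]
Lemma~\ref{lem:lipschitz} and \eqref{bilinear} imply $E_1(\delta)\to0$. Thus
\[
h\|v-z\|_{L_\infty H^1}\le h\|w\|_{L_\infty H^1}+E_1(y)+E_1(\delta)\to0 .
\]
Both $v-z$ and $z$ are bounded in $\EE_3$. So Lemma~\ref{lem:continuation}(a) gives $\rho(v)\le\rho(v-z)+\rho(z)\to0$.
\end{proof}

\subsection{Initial values in the critical space}

\begin{lemma}\label{lem:rough}
Let $v_{0,n}\to v_0$ in $X\cap H^{1/2}$, and let $v$ solve \eqref{eq} with $v(0)=v_{0,n}$. For large $n$ there are times $t_*\in(0,t_+)$ such that $\|J^3v(t_*)\|_0$ is bounded and $\|v(t_*)-U(\Omega t_*)v_0\|_0\to0$.
\end{lemma}
\begin{proof}
Let $\eps\in(0,1)$ be chosen below. Put $M=\eps\Omega^{1/5}$ and $t_*=M/\Omega$, so that $t_*M^4=\eps^5$. For large $n$ we have $1\le M^2\le1/t_*$. Write $\|u\|_{s,M}^2=\|u\|_s^2+M^{2s}\|u\|_0^2$. For $s\ge1/2$,
\[
\Omega\,|([\Lambda^{2s},\cC]u|u)_\Sigma|\ls\Omega\|u\|_{s-1/2}^2\ls t_*^{-1}\|u\|_{s,M}^2 .
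\]
Also $M^{2s+2}\|u\|_0^2\le t_*^{-1}\|u\|_{s,M}^2$. Hence $Du+\cA u=F$ implies
\begin{equation}\label{short}
\frac d{dt}\|u\|_{s,M}^2+c\|u\|_{s+1,M}^2\le Ct_*^{-1}\|u\|_{s,M}^2+C\|(M+\Lambda)^{s-1}F\|_0^2 .
\end{equation}

\emph{Existence up to $t_*$.} Let $g=\mathbf 1_{[0,M^2]}(A)v_{0,n}$. Then $\|g\|_{1,M}\ls M$. The domain of $A^{1/4}$ in $X$ is $X\cap H^{1/2}$, so $\|v_{0,n}-g\|_{1/2,M}\to0$. Let $v'$ solve $Dv'+\cA v'=0$ with $v'(0)=g$. Apply \eqref{short} to $v'$ with $s=1$, and to $v-v'$ with $s=1/2$. By \eqref{product} and interpolation, $x(t)=\|v\|_{L_4((0,t);H^1)}$ satisfies
\[
x(t)\le C\eps^{5/4}+o(1)+Cx(t)^2,\qquad t<\min\{t_*,t_+\}.
\]
Fix $\eps$ small. By continuity, $x(t)\le1$ for large $n$, and hence $t_+>t_*$.

\emph{Smoothing.} For $j=1,2,3$, estimate \eqref{product} gives $\|(M+\Lambda)^{j-1}Q(v,v)\|_0\ls\|v\|_1\|v\|_{j+1/2,M}$. So \eqref{short} implies
\[
\frac d{dt}\|v\|_{j,M}^2+c\|v\|_{j+1,M}^2\le C\big(t_*^{-1}+\|v\|_1^4\big)\|v\|_{j,M}^2 ,
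\]
and the coefficient on the right has bounded integral over $(0,t_*)$. At some time in $(0,t_*/4)$ we have $\|v\|_{1,M}\ls t_*^{-1/4}$. Gronwall's lemma with $j=1$ provides a time in $(t_*/4,t_*/2)$ at which $\|v\|_{2,M}\ls t_*^{-3/4}$. With $j=2$ it provides a time in $(t_*/2,t_*)$ at which $\|v\|_{3,M}\ls t_*^{-5/4}$. With $j=3$ we conclude that
\[
\|v(t_*)\|_3\ls t_*^{-5/4}=\eps^{-5/4}h^{-3}.
\]

\emph{Approximation.} For a fixed smooth $\psi\in X$, Lemma~\ref{lem:energy}(c) gives $\|U(\Omega t)\psi\|_1\le C_\psi M$ on $[0,t_*]$. Moreover, $\|Dv\|_{-1}\ls\|v\|_1+\|v\|_{L_4}^2\ls\|v\|_1+\|v\|_1^{3/2}$. Thus
\[
|(v(t_*)|U(\Omega t_*)\psi)_\Sigma-(v_{0,n}|\psi)_\Sigma|\le C_\psi M\big(t_*^{3/4}+t_*^{5/8}\big)\to0 .
\]
So $U(-\Omega t_*)v(t_*)\to v_0$ weakly. The convergence is strong because $\|v(t_*)\|_0\le\|v_{0,n}\|_0$.
\end{proof}

\section{Stability of equilibria, examples}

We can now prove the main result.

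\begin{theorem}\label{thm:large}
Let $d=3$, let $K$ be a Killing field on $\Sigma$ whose curl has no zeros, and let $\mathcal K\subset H^{1/2}_\sigma$ be compact. Then there is $\Omega_0>0$ with the following property. For all $|\Omega|\ge\Omega_0$ and all $f\in\mathcal K$, the solution of \eqref{NS} with $u_0=\Omega K+f$ exists on $\R_+$, is smooth for $t>0$, and converges to the equilibrium $u_\infty=\Omega K+P_\cE f$:
\[
\|u(t)-u_\infty\|_j\le C(j,u_0)\,e^{-\lambda_1t},\qquad t\ge1,\ j\in\mathbb N .
\]
\end{theorem}
\begin{proof}
Since $-K$ also satisfies \eqref{H}, we need only consider $\Omega>0$. If the claim is false, it fails for sequences $\Omega_n\to\infty$ and $f_n\to f$ in $\mathcal K$. Put $K'=P_\cE f_n$ and $v_{0,n}=f_n-P_\cE f_n$, so that $v_{0,n}\to v_0=f-P_\cE f$. Let $v$ be the corresponding solutions of \eqref{eq}, and take $t_*$ from Lemma~\ref{lem:rough}.

Write $v_0=v_p+v_c$ with $v_p\in X_p$ and $v_c\in X_c$. The orbit of $v_p$ is relatively compact, so $U(\Omega t_*)v_p\to a\in X_p$ along a subsequence. Set
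\[
a_n=\mathbf 1_{[0,1/h]}(A)a,\qquad b_n=v(t_*)-a_n .
\]
These fields are smooth, $a_n\to a$, and $\|J^3a_n\|_0+\|J^3b_n\|_0$ is bounded. The sequence $b_n=U(\Omega t_*)v_c+o(1)$ is diffuse. By Proposition~\ref{pro:global}, applied at the initial time $t_*$, we have $v\in L_4(\R_+;H^1)$ for large $n$. Proposition~\ref{pro:frame} now gives the claim for these $n$, a contradiction.
\end{proof}

The stability theorem of \cite{PSW} is formulated in $X_{\gamma,\mu}=B^{2\mu-2/p}_{qp}\cap L_{q,\sigma}$. For $d=3$ this space embeds compactly in $H^{1/2}$ if $2\mu-2/p>\max\{1/2,3/q-1\}$. This covers all parameters admitted there with $q\le2$.

\begin{corollary}
Let $\Sigma$ and $K$ be as in Theorem~\ref{thm:large}. Let $Y=H^s_\sigma$ with $s>1/2$, or $Y=X_{\gamma,\mu}$ with $2\mu-2/p>\max\{1/2,3/q-1\}$. For every $\delta>0$ there is $\Omega_0$ such that, for $|\Omega|\ge\Omega_0$, every solution with $\|u_0-\Omega K\|_Y<\delta$ is global and satisfies \eqref{conv}.
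\end{corollary}

Without condition \eqref{H}, and in any dimension, the energy method of Section 2 gives a quantitative radius.

\begin{theorem}\label{thm:radius}
Let $d\ge3$. There is $\eps_0=\eps_0(\Sigma)>0$ with the following property. If $K\in\cE$ and $f\in H^{d/2-1}_\sigma$ satisfy
\[
\|f\|_{d/2-1}+(1+\|K\|_0)^{(d-2)/6}\|f\|_0\le\eps_0,
\]
then the solution of \eqref{NS} with $u_0=K+f$ is global and satisfies \eqref{conv}.
\end{theorem}
\begin{proof}
Let $s=d/2-1$ and $\eps_0\le1$. Take $u_*=K+P_\cE f$ and $v$ as in Proposition~\ref{pro:frame}. Put $M=L(1+\|K\|_0)^{1/3}$ with $L\ge1$, and $T=\chi(\Lambda/M)\Lambda^{2s}$. As a function of $\Lambda$, $M^3T$ is a symbol of order $2s+3$, uniformly in $M$. By \eqref{A1}, \eqref{product} and $\dim\cE<\infty$,
\begin{gather*}
|(\cC_{u_*}v|Tv)_\Sigma|\le CL^{-3}\|v\|_{s+1}^2,\qquad |(Q(v,v)|Tv)_\Sigma|\le C\|v\|_s\|v\|_{s+1}^2,\\
(Av|Tv)_\Sigma\ge\tfrac12\|v\|_{s+1}^2-CM^{2s}\|v\|_1^2,
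\end{gather*}
where $C$ depends only on $\Sigma$. Fix $L$ with $CL^{-3}\le1/4$. For a large constant $C_1$, the functional $\Psi=(Tv|v)_\Sigma+C_1M^{2s}\|v\|_0^2$ is equivalent to $\|v\|_s^2+M^{2s}\|v\|_0^2$ and satisfies
\[
\frac{d}{dt}\Psi+\big(\tfrac12-C'\Psi^{1/2}\big)\|v\|_{s+1}^2\le0 .
\]
By assumption $\Psi(0)\ls\eps_0^2$. For small $\eps_0$ it follows that $\Psi$ is nonincreasing and $v\in L_\infty H^s\cap L_2H^{s+1}\subset L_4H^{(d-1)/2}$ on $(0,t_+)$. Proposition~\ref{pro:frame} completes the proof.
\end{proof}

\subsection{Killing fields with nonvanishing curl}

\begin{example}
(a) Let $\mathsf R$ be an invertible skew-symmetric $4\times4$ matrix, and let $\Sigma\subset\R^4$ be any closed connected hypersurface invariant under the rotations $e^{t\mathsf R}$. Then $K(x)=\mathsf Rx$ is a Killing field on $\Sigma$. The form $dK^\flat$ is the restriction of the symplectic form $(\xi,\xi')\mapsto2(\mathsf R\xi|\xi')$, which cannot vanish on a three-dimensional subspace. So \eqref{H} holds. This includes every Killing field without zeros on $\mathbb S^3$. It also includes the fields $(i\alpha z_1,i\beta z_2)$ with $\alpha\beta\neq0$ on the ellipsoids $|z_1|^2/r_1^2+|z_2|^2/r_2^2=1$ in $\mathbb C^2$.

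(b) The Reeb field $K$ of a closed Sasakian three-manifold is a Killing field with $(K|\curl K)\ne0$. So Theorem~\ref{thm:large} applies, for instance, to the Berger spheres and to the compact Heisenberg nilmanifolds.
\end{example}

\begin{remarks}
(a) On a flat three-torus every Killing field is parallel, so $\cC=0$ and \eqref{eq} does not depend on $\Omega$. There the conclusion of Theorem~\ref{thm:large} is equivalent to global regularity for all data.

(b) On $\mathbb S^3\subset\mathbb C^2$, the field $K=(iz_1,0)$ has $B=\pm2(0,iz_2)$, which vanishes on a circle. If $v\in X$ commutes with $B$, then $\curl(B\times v)=0$ and hence $\cC v=0$. The conclusion of Theorem~\ref{thm:large} for this $K$ would therefore imply global regularity for axisymmetric data in $X$ with arbitrarily large swirl.

(c) The threshold $\Omega_0$ is obtained by contradiction, and the proof gives no bound for it.
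\end{remarks}

\appendix
\section{}

We recall the functional calculus for $\Lambda$, which is elliptic with scalar principal symbol; see \cite[Chapter XII]{Tay}. Call $f\in C^\infty([1,\infty))$ a \emph{symbol of order $r$} if $|f^{(j)}(\lambda)|\le C_j\lambda^{r-j}$ for all $j$. Then $f(\Lambda)$ is a pseudodifferential operator of order $r$ whose symbol is scalar modulo order $r-1$, with bounds depending only on the $C_j$. Hence, for a fixed pseudodifferential operator $T$ of order zero and $s\in\R$,
\begin{equation}\label{A1}
\|[f(\Lambda),T]u\|_s\le C\|u\|_{s+r-1},
\end{equation}
uniformly for $f$ in a bounded set of symbols of order $r$.

For each real $r$, the functions $N^r\phi(\lambda/N)$ form such a bounded set. Apply \eqref{A1} with $r=6-s$ to $\mathbf 1_{[1,N]}(\Lambda)u$, and with $r=-4-s$ to $\mathbf 1_{(N,\infty)}(\Lambda)u$. This gives
\begin{equation}\label{A2}
\|[P_N,T]u\|_s\ls N^{s-1}u_N^\sharp .
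\end{equation}
Operators of order zero are bounded in $L_r$ for $1<r<\infty$, with norm controlled by finitely many seminorms of the symbol. In particular,
\begin{equation}\label{A3}
\|u\|_{H^j_r}\ls N^j\|u\|_{L_r}\qquad\text{if }u=\mathbf 1_{[1,2N]}(\Lambda)u .
\end{equation}

For the semiclassical calculus we refer to \cite[Chapters 4 and 14]{Zw}. With $\hbar=1/N$, the operator $\tilde P_N$ is semiclassical with principal symbol $\tilde\phi(|\xi|)$. Consider a semiclassical operator microlocalized in a compact subset of ${\sf T}^*\Sigma\setminus0$. Its composition with a classical operator of order zero is of the same type, and the principal symbols multiply. Such operators are bounded in every $L_r$ uniformly in $\hbar$, and for $d=3$ they have norm $O(\hbar^{-1})$ from $L_2$ to $L_6$.

On $\R^3$ we write $q^w=q^w(x,-i\hbar\partial_x)$ for the Weyl quantization. The next lemma is the standard semiclassical Strichartz estimate, cf.\ \cite{BGT} and \cite[Chapter 10]{Zw}, except that the Hessian is allowed to be degenerate.

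\begin{lemma}\label{lem:disp}
Let $q\in C_c^\infty({\sf T}^*\R^3)$ be real, and suppose that $\partial_\xi^2q(x_0,\xi_0)$ has rank at least $\kappa\in\{2,3\}$. Put $p_2=3$ and $p_3=8/3$. There is a neighborhood $\mathcal V$ of $(x_0,\xi_0)$ such that for each real $\tilde\chi\in C_c^\infty(\mathcal V)$ there are $s_0,C>0$ with
\[
\|\tilde\chi^we^{-i\tau q^w}f\|_{L_{p_\kappa}((0,s_0/\hbar);L_6(\R^3))}\le C\hbar^{-1}\|f\|_{L_2(\R^3)},\qquad0<\hbar\le1 .
\]
\end{lemma}
\begin{proof}
Put $s=\hbar\tau$. For $|s|\le s_0$, the WKB construction \cite[Section 10.2]{Zw} shows that, up to a negligible remainder, $e^{-i\tau q^w}\tilde\chi^w$ has the kernel
\[
(2\pi\hbar)^{-3}\int e^{i(\varphi(s,x,\xi)-y\cdot\xi)/\hbar}\,b(s,x,\xi;\hbar)\,d\xi .
\]
The amplitude $b$ is bounded in $C^\infty$ and supported in $\mathcal V$, and $\varphi=x\cdot\xi-sq(x,\xi)+O(s^2)$ in $C^\infty$. The phase thus equals $\tau\big((x-y)\cdot\xi/s-q(x,\xi)+O(s)\big)$.

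After a rotation of $\xi$, the Hessian of $q$ in the first $\kappa$ variables is invertible at $(x_0,\xi_0)$. For $\mathcal V$ and $s_0$ small, stationary phase in these variables bounds the kernel by $C\hbar^{-3}(1+|\tau|)^{-\kappa/2}$, uniformly in the linear part of the phase. Let $T(\tau)=\tilde\chi^we^{-i\tau q^w}$. Interpolation with the bound in $L_2$ gives
\[
\|T(\tau)T(\tau')^*\|_{L_{6/5}\to L_6}\le C\hbar^{-2}(1+|\tau-\tau'|)^{-\kappa/3},\qquad|\tau-\tau'|\le s_0/\hbar .
\]
The claim follows from the $TT^*$ argument. For $\kappa=2$ one uses the Hardy-Littlewood-Sobolev inequality. For $\kappa=3$ one uses Young's inequality and $(1+|\tau|)^{-1}\in L_{4/3}(\R)$.
\end{proof}

\end{document}
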